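\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gln}{\gl_n}
\newcommand{\glm}{\gl_m}
\newcommand{\glN}{\gl_N}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}

\title{$(\gl_n,\gl_m)$-duality and column determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feigin, Rybnikov and Uvarov proved that the Olshanski homomorphisms take the
generating operators of the Bethe subalgebras of $Y(\gln)$ and $Y(\glm)$ to
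difference operators over $U(\gl_{n+m})$ related by an explicit
anti-isomorphism. From this they derived the duality between the trigonometric
Gaudin model and the XXX spin chain. We give short proofs of both theorems,
independent of each other. In each case the two generating operators come from
evaluating one column determinant in two ways.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} A polynomial in the entries of an $n\times m$ matrix can be read
by columns, as a vector in a tensor product of $m$ representations of $\gln$,
or by rows, as a vector in a tensor product of $n$ representations of $\glm$.
A $(\gln,\glm)$-duality says that two integrable systems built on these two
readings have the same algebra of integrals of motion, or \emph{Bethe algebra}.
A Bethe algebra is generated by the coefficients of one differential or
difference operator, and the most precise form of a duality matches the two
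operators coefficient by coefficient.

\subsection{} Tarasov and Varchenko \cite{TV} found such dualities for the
quadratic Hamiltonians. Mukhin, Tarasov and Varchenko matched the generating
operators of two rational Gaudin models in \cite{MTV1}, and related the Bethe
ansatz for the trigonometric Gaudin model to that for the XXX chain in
\cite{MTV2}.

This paper concerns the two main theorems of Feigin, Rybnikov and Uvarov
\cite{FRU}. Let $\tau$ be the shift $u\mapsto u+1$, and let $d=\tau-1$. The
first theorem, \cite[Theorem 3.2]{FRU}, is about the normalized images
$\overline D_n$, $\overline D_m$ of the Yangian generating operators under the
Olshanski homomorphisms. It says that the anti-isomorphism
\begin{equation}\label{F}
(u-n+1)d\mapsto u+n,\qquad u+m\mapsto (u-m+1)d
\end{equation}
sends $\overline D_n$ to $\overline D_m$. The second, \cite[Theorem 5.1]{FRU},
says that the antihomomorphism $u\partial_u\mapsto u$, $u\mapsto\tau$ sends the
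normalized generating operator of the trigonometric $\gln$ Gaudin model to that
of the $\glm$ XXX chain. They are Theorems \ref{main1} and \ref{main2} below.
Two points of notation in \cite{FRU} need care, see Remarks \ref{rem phi} and
\ref{rem notation}.

\subsection{} In \cite{FRU}, the first theorem is proved by expanding both
operators into products of difference operators with rational coefficients, and
factoring these products by means of their kernels and a Wronskian.

We use $Z=(u-m+1)\tau$ as a generator in place of $(u-m+1)d$. Both $s=u+n$ and
$s=u+n-Z$ satisfy $Zs=(s+1)Z$, so the usual expansion of a column determinant
into principal quantum minors can be made with respect to either of them. For
a suitable matrix, the two expansions are the two sides of the theorem.

\subsection{} The second theorem takes up Sections 4 and 5 of \cite{FRU}.
There the first theorem and the representation theory of Yangians give the
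self-duality of an intermediate system, which is then degenerated. The limit of
the duality map is identified using Puiseux series, the simple spectrum theorem
of \cite{IKR}, and the result of \cite{TV}.

Our proof uses none of this. The Schur complement formula expresses the Gaudin
operator through an $m\times m$ matrix $R(v)$ built from the resolvent of the
matrix of generators of $\gln$ (Proposition \ref{prop1}). On singular vectors,
the linear system defining the resolvent becomes triangular. Solving it row by
row gives the Lax matrices of the XXX chain, one for each row (Proposition
\ref{prop2}). The intermediate system is not needed, and we do not reprove its
self-duality \cite[Theorem 4.4]{FRU}.

\subsection{} Several ideas below come from earlier work. The Schur complement
formula for Manin matrices and its proof are from \cite{CF,CFR}. Evaluating a
block determinant in two ways is the known route to the \emph{rational} Gaudin
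duality: see \cite{AHH} for the classical case and \cite{CF,VY,HM} for the
quantum case. Proposition \ref{prop2} is a variant of results of Khoroshkin and
Nazarov \cite[Proposition 1.3 and Theorem 2.1]{KN}, and we prove it directly.
Our proof of Theorem \ref{main1} can be seen as an operator form of an
observation of Tarasov \cite[Remark 3.4]{FRU}. He uses affine changes of the
twist parameters to get the equality of algebras in Corollary \ref{cor},
without the identity of operators.

Mironov, Morozov, Runov, Zenkevich and Zotov \cite{MMRZZ} stated a quantum
duality between the XXX chain and the trigonometric Gaudin model and outlined a
proof. It combines a classical block determinant identity with a normal ordering
theorem for each model. Their Gaudin operator is a column determinant with
correction terms, obtained from the XXZ chain. They do not compare it with the
operator on singular vectors that is used in \cite{FRU} and here. Our argument
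needs neither normal ordering nor such a comparison.

\subsection{} Section \ref{Sec2} lists the standard facts on Yangians that we
use and proves two lemmas on column determinants. Theorem \ref{main1} is proved
in Section \ref{Sec3}, and Theorem \ref{main2} in Section \ref{Sec4}. These two
sections can be read in either order.

\section{Preliminaries}\label{Sec2}

\subsection{Yangians and quantum minors}
Fix $n,m\geq1$ and put $N=n+m$. Rational functions are expanded at infinity,
and homomorphisms are applied to series, operators and matrices coefficientwise.
We have $\tau f(u)=f(u+1)\tau$, and we write
$u^{\underline k}=u(u-1)\cdots(u-k+1)$. The column determinant of an
$r\times r$ matrix over an associative $\C$-algebra is
\[
\cdet M=\sum_{\sigma\in S_r}(-1)^\sigma M_{\sigma(1),1}\cdots M_{\sigma(r),r}.
\]

The following definitions and facts are in \cite[Chapter 1]{Mol}. The Yangian
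$Y(\gln)$ is generated by the coefficients of the series
$t_{ij}(u)=\delta_{ij}+\sum_{r\geq1}t^{(r)}_{ij}u^{-r}$, $1\leq i,j\leq n$,
subject to
\begin{equation}\label{RTT}
(u-v)[t_{ij}(u),t_{kl}(v)]=t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u).
\end{equation}
Let $T(u)=(t_{ij}(u))$. The coproduct is
$t_{ij}(u)\mapsto\sum_k t_{ik}(u)\otimes t_{kj}(u)$, and the evaluation
homomorphism to $U(\gln)$ is $\ev\colon t_{ij}(u)\mapsto\delta_{ij}+e_{ij}/u$.
There are involutive automorphisms
\[
\omega_n\colon T(u)\mapsto T(-u)^{-1},\qquad
\delta_n\colon t_{ij}(u)\mapsto t_{n+1-j,\,n+1-i}(-u).
\]
For a $k$-element set $J=\{j_1,\dots,j_k\}$, listed in any order, the quantum
minor $t_J(u)$ is given by either of the formulas
\begin{align}
t_J(u)&=\sum_{\sigma\in S_k}(-1)^\sigma\,
t_{j_{\sigma(1)},j_1}(u)\cdots t_{j_{\sigma(k)},j_k}(u-k+1)\label{minor1}\\
&=\sum_{\sigma\in S_k}(-1)^\sigma\,
t_{j_1,j_{\sigma(1)}}(u-k+1)\cdots t_{j_k,j_{\sigma(k)}}(u),\label{minor2}
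\end{align}
see \cite[Section 1.6]{Mol}. We put $t_\varnothing(u)=1$ and
$\qdet_n(u)=t_{\{1,\dots,n\}}(u)$. The map $\delta_n$ turns a sum of the form
\eqref{minor1} into one of the form \eqref{minor2}, so
\begin{equation}\label{delta t}
\delta_n(t_J(u))=t_{n+1-J}(k-1-u),\qquad
\text{where } n+1-J=\{n+1-j\mid j\in J\}.
\end{equation}

\subsection{Bethe subalgebras}
We need the expansion into principal minors for an arbitrary pair of elements
that commute like $\tau$ and $u$.

\begin{lem}\label{expansion}
Suppose that $Zs=(s+1)Z$. Let $M(s)$ be an $r\times r$ matrix of polynomials in
$s$, or of Laurent series in $s^{-1}$, whose coefficients commute with $s$ and
$Z$. For $K=\{k_1<\dots<k_p\}$ put
$M_K(s)=\cdet\bigl(M_{k_i,k_j}(s-j+1)\bigr)_{i,j=1}^p$. Then for all
$c_1,\dots,c_r\in\C$,
\[
\cdet\bigl(M_{ij}(s-j+1)+\delta_{ij}c_jZ\bigr)
=\sum_{K\subset\{1,\dots,r\}}\Bigl(\prod_{j\notin K}c_j\Bigr)M_K(s)\,Z^{r-|K|}.
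\]
\end{lem}
\begin{proof}
Choose the summand $\delta_{ij}c_jZ$ in the columns $j\notin K$ and the other
summand in the columns $j\in K$. Only permutations that fix every $j\notin K$
contribute. Move the factors $Z$ to the right. Exactly $k_j-j$ of them pass the
entry taken from column $k_j$, so its argument changes from $s-k_j+1$ to
$s-j+1$.
\end{proof}

In particular, for $C=(c_1,\dots,c_n)\in\C^n$ we have
\begin{equation}\label{DC}
D_n(C):=\cdet\bigl(\delta_{ij}c_j\tau-t_{ij}(u-j+1)\bigr)
=\sum_J(-1)^{|J|}\Bigl(\prod_{j\notin J}c_j\Bigr)t_J(u)\,\tau^{n-|J|}.
\end{equation}
Write $D_n=D_n(1,\dots,1)$ and $B_k(u)=\sum_{|J|=k}t_J(u)$. The Bethe
subalgebra $\mathcal B_n\subset Y(\gln)$ is generated by the coefficients of
$D_n$, that is, of $B_0(u),\dots,B_n(u)$.

\subsection{Manin matrices}
A matrix $M$ is a \emph{Manin matrix} if $[M_{ij},M_{kl}]=[M_{kj},M_{il}]$ for
all $i,j,k,l$. Equivalently, $M_{ij}M_{kl}-M_{kj}M_{il}$ is skew-symmetric in
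$j,l$. Submatrices inherit this property.

\begin{lem}[\cite{CF,CFR}]\label{schur}
Let $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be a Manin
matrix with square blocks $A$ and $D$. Then
\begin{align}
\cdet M&=\cdet A\,\cdet(D-CA^{-1}B)&&\text{if $A$ is invertible,}\label{S1}\\
\cdet M&=\cdet D\,\cdet(A-BD^{-1}C)&&\text{if $D$ is invertible.}\label{S2}
\end{align}
\end{lem}
\begin{proof}
Let $M$ and $A$ have sizes $r$ and $p$. Take Grassmann variables
$\eta_1,\dots,\eta_r$ commuting with the entries, and put
$\mu_j=\sum_i\eta_iM_{ij}$. For any matrix,
$\mu_1\cdots\mu_r=\eta_1\cdots\eta_r\cdet M$. For a Manin matrix,
\[
\mu_j\mu_l+\mu_l\mu_j=\sum_{i,k}\eta_i\eta_k[M_{ij},M_{kl}]=0.
\]
Hence $\mu_1\cdots\mu_{j-1}\mu_k=0$ for $k\leq p<j$. Taking
$j=r,r-1,\dots,p+1$ in turn, we may therefore replace $\mu_j$ by
$\mu_j-\sum_{k\leq p}\mu_k(A^{-1}B)_{k,j-p}$ without changing the product. This
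replaces $M$ by
$\left(\begin{smallmatrix}A&0\\C&D-CA^{-1}B\end{smallmatrix}\right)$ and proves
\eqref{S1}. Since the $\mu_j$ anticommute, $\cdet M$ is unchanged when the same
permutation is applied to the rows and to the columns. So \eqref{S2} follows
from \eqref{S1}.
\end{proof}

\section{The duality in $U(\gl_{n+m})$}\label{Sec3}

\subsection{The Olshanski homomorphisms}
Let $I_1=\{1,\dots,n\}$ and $I_2=\{n+1,\dots,N\}$. These sets split the matrix
$T(u)$ of $Y(\glN)$ into blocks $T_{11}$, $T_{12}$, $T_{21}$, $T_{22}$. Let
$i_n\colon Y(\gln)\to Y(\glN)$ and $j_m\colon Y(\glm)\to Y(\glN)$ send $T(u)$
to $T_{11}(u)$ and $T_{22}(u)$, respectively. Thus
$i_n(\qdet_n(u))=t_{I_1}(u)$ and $j_m(\qdet_m(u))=t_{I_2}(u)$. The Olshanski
homomorphisms are
\[
\psi_m=\omega_N\,j_m\,\omega_m\colon Y(\glm)\to Y(\glN),\qquad
\phi_n=\delta_N\,\psi_n\,\delta_n\colon Y(\gln)\to Y(\glN),
\]
where $\psi_n$ is defined as $\psi_m$ with $n$ and $m$ interchanged. The action
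of $\psi_m$ on quantum minors is well known \cite[Section 1.11]{Mol}. We
include the proof.

\begin{lem}\label{olsh}
For $k$-element subsets $J$ of $\{1,\dots,m\}$ and of $\{1,\dots,n\}$,
respectively,
\begin{align}
t_{I_1}(u+n)\,\psi_m(t_J(u))&=t_{I_1\cup(n+J)}(u+n),\label{psi t}\\
t_{I_2}(-u-1)\,\phi_n(t_J(k-1-u))&=t_{J\cup I_2}(k-1-u).\label{phi t}
\end{align}
\end{lem}
\begin{proof}
At $v=u-1$, relation \eqref{RTT} reads
\[
t_{ij}(u)t_{kl}(u-1)-t_{kj}(u)t_{il}(u-1)
=t_{kl}(u-1)t_{ij}(u)-t_{kj}(u-1)t_{il}(u).
\]
The right side is skew-symmetric in $j,l$, so $T(u)\tau^{-1}$ is a Manin
matrix. By \eqref{minor1}, its principal submatrix on a set $K$ has column
determinant $t_K(u)\tau^{-|K|}$. By definition, $\psi_m(T(u))$ is the inverse
of the lower right block of $T(u)^{-1}$, so
$\psi_m(T)=T_{22}-T_{21}T_{11}^{-1}T_{12}$. For $K=I_1\cup(n+J)$, formula
\eqref{S1} now gives
\[
t_K(u)\,\tau^{-n-k}=t_{I_1}(u)\,\tau^{-n}\,\psi_m(t_J(u))\,\tau^{-k},
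\]
which is equivalent to \eqref{psi t}. To get \eqref{phi t}, interchange $n$ and
$m$ in \eqref{psi t}, replace $J$ by $n+1-J$, apply $\delta_N$, and use
\eqref{delta t}.
\end{proof}

\subsection{The duality}
Let $\mathcal P(c)$ be the algebra of difference operators generated by $u$ and
$(u-c)d$. Put
\[
Z_k=(u-k+1)\tau=(u-k+1)d+(u-k+1).
\]
The monomials $u^iZ_k^j$ form a basis of $\mathcal P(k-1)$, so
$Z_ku=(u+1)Z_k$ is a defining relation of this algebra. The element
$s'=n-1-u$ satisfies $s'Z_n=Z_n(s'+1)$, and the element $s=u+n-Z_m$ satisfies
$Z_ms=(s+1)Z_m$. Hence there is an antihomomorphism
\begin{equation}\label{F2}
\mathcal F_{n,m}\colon\mathcal P(n-1)\to\mathcal P(m-1),\qquad
Z_n\mapsto Z_m,\quad n-1-u\mapsto u+n-Z_m.
\end{equation}
Since $(u-n+1)d=Z_n+s'$ and $u+m=N-1-s'$, this is the map \eqref{F}. Its inverse
is $\mathcal F_{m,n}$. We extend it to $U(\glN)\otimes\mathcal P(n-1)$ by the
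identity on the first factor.

For $l\in\Z$, let $\widehat\delta_l$ be the linear map
$\sum_i h_i(u)\tau^i\mapsto\sum_i\tau^ih_i(l-1-u)$. Following \cite{FRU}, define
\begin{align}
\overline D_m&=(u+n)^{\underline N}\,
\ev\bigl[t_{I_1}(u+n)\,\psi_m(D_m)\bigr],\label{Dm}\\
\overline D_n&=(u+m)^{\underline N}\,
\ev\bigl[t_{I_2}(-u-1)\,\phi_n(\widehat\delta_nD_n)\bigr].\label{Dn}
\end{align}

\begin{thm}[{\cite[Theorem 3.2]{FRU}}]\label{main1}
We have $\overline D_n\in U(\glN)\otimes\mathcal P(n-1)$,
$\overline D_m\in U(\glN)\otimes\mathcal P(m-1)$, and
$\mathcal F_{n,m}(\overline D_n)=\overline D_m$.
\end{thm}
\begin{proof}
By \eqref{DC} and Lemma \ref{olsh}, the square brackets in \eqref{Dm} and
\eqref{Dn} equal
\begin{equation}\label{brackets}
\sum_{K\supset I_1}(-1)^{|K|-n}\,t_K(u+n)\,\tau^{N-|K|},\qquad
\sum_{K\supset I_2}(-1)^{|K|-m}\,\tau^{N-|K|}\,t_K(n-1-u).
\end{equation}
Since $Z_k^r=(u-k+1)\cdots(u-k+r)\tau^r$, for $0\leq p\leq N$ we have
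\[
(u+n)^{\underline N}\tau^{N-p}=(u+n)^{\underline p}\,Z_m^{N-p},\qquad
(u+m)^{\underline N}\tau^{N-p}=(-1)^pZ_n^{N-p}\,(n-1-u)^{\underline p}.
\]
Take $M(s)=(e_{ij}+\delta_{ij}s)_{i,j=1}^N$ in Lemma \ref{expansion}. Its
minors are the polynomials $M_K(u)=u^{\underline{|K|}}\ev(t_K(u))$. Therefore
\[
(-1)^m\overline D_m=\sum_{K\supset I_1}M_K(u+n)(-Z_m)^{N-|K|},\qquad
(-1)^m\overline D_n=\sum_{K\supset I_2}Z_n^{N-|K|}M_K(n-1-u).
\]
This proves the two inclusions. By \eqref{F2}, it remains to show that
\begin{equation}\label{key}
\sum_{K\supset I_1}M_K(u+n)\,(-Z_m)^{N-|K|}
=\sum_{K\supset I_2}M_K(u+n-Z_m)\,Z_m^{N-|K|}.
\end{equation}
Let $\varepsilon_j=0$ for $j\in I_1$ and $\varepsilon_j=1$ for $j\in I_2$. Both
sides of \eqref{key} are equal to
\[
\cdet\bigl(e_{ij}+\delta_{ij}(u+n-j+1-\varepsilon_jZ_m)\bigr)_{i,j=1}^N .
\]
Indeed, Lemma \ref{expansion} with $Z=Z_m$ gives the left side for $s=u+n$,
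$c_j=-\varepsilon_j$, and the right side for $s=u+n-Z_m$,
$c_j=1-\varepsilon_j$.
\end{proof}

The center $\mathcal Z_N$ of $U(\glN)$ is generated by the coefficients of
$\ev(\qdet_N(u))$, see \cite[Section 7.1]{Mol}.

\begin{cor}[{\cite[Corollary 3.3]{FRU}}]\label{cor}
Together with $\mathcal Z_N$, the algebras $\ev\phi_n(\mathcal B_n)$ and
$\ev\psi_m(\mathcal B_m)$ generate the same subalgebra of $U(\glN)$.
\end{cor}
\begin{proof}
By the theorem, the coefficients of $\overline D_n$ and of $\overline D_m$
generate the same subalgebra $\mathcal A$. Put $f=\ev t_{I_1}(u+n)$ and
$h_k=\ev\psi_m(B_k(u))$. Then $\mathcal A$ is generated by the coefficients of
$f,fh_1,\dots,fh_m$, and $fh_m=\ev\qdet_N(u+n)$ by \eqref{psi t}. The series
$f$ and $h_m$ have constant term $1$. The equalities $h_k=f^{-1}(fh_k)$ and
$f=(fh_m)h_m^{-1}$ show that $\mathcal A$ is generated by
$\ev\psi_m(\mathcal B_m)$ and $\mathcal Z_N$. For $\phi_n$, argue in the same
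way with $f=\ev t_{I_2}(-u-1)$, $h_k=\ev\phi_n(B_k(k-1-u))$ and \eqref{phi t}.
\end{proof}

\begin{rem}\label{rem phi}
In \cite{FRU}, the map $\phi_n$ is introduced as
$\widetilde\phi_n=\omega_Ni_n\omega_n$ and then identified with
$\delta_N\psi_n\delta_n$, which is the form used in the proofs there. The two
maps are in fact different. For $n=m=1$ they send $t_{11}$ to
$t_{11}-t_{12}t_{22}^{-1}t_{21}$ and to $t_{11}-t_{21}t_{22}^{-1}t_{12}$, and
these series act on the second basis vector of $\C^2$ by $1$ and by $1-u^{-2}$.
So \eqref{Dn} has to be read with $\delta_N\psi_n\delta_n$, as above.

The results also hold for $\widetilde\phi_n$, with another normalization. The
proof of \eqref{psi t}, with \eqref{S2} in place of \eqref{S1}, gives
$t_{I_2}(u+m)\widetilde\phi_n(t_J(u))=t_{J\cup I_2}(u+m)$. By \eqref{brackets},
the square bracket in \eqref{Dn} is therefore equal to
$\widehat\delta_{n-m}\bigl[t_{I_2}(u+m)\widetilde\phi_n(D_n)\bigr]$. In
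particular, Corollary \ref{cor} holds for $\widetilde\phi_n$, with the same
proof.
\end{rem}

\section{The duality between the XXX spin chain and the trigonometric Gaudin
model}\label{Sec4}

Let $V$ be the space of polynomials in $x_{i\alpha}$, $1\leq i\leq n$,
$1\leq\alpha\leq m$, and let $\partial_{i\alpha}=\partial/\partial x_{i\alpha}$.
Fix $a\in\Z_{\geq0}^n$ and $b\in\Z_{\geq0}^m$ with
$\sum_i a_i=\sum_\alpha b_\alpha$. Let $V[a,b]$ be spanned by the monomials of
degree $a_i$ in row $i$ and of degree $b_\alpha$ in column $\alpha$, for all $i$
and $\alpha$. For $\lambda\in\C^n$ and $\xi\in\C^m$, put
\[
y_i=\lambda_i+a_i+n-i,\qquad q(u)=\prod_{i=1}^n(u-y_i),\qquad
\xi_J=\prod_{\alpha\in J}\xi_\alpha,\qquad \Xi=\diag(\xi_1,\dots,\xi_m).
\]

\subsection{The XXX spin chain}
Read by rows, $V[a,b]$ is the subspace of weight $b$ in the $\glm$-module
$S^{a_1}\C^m\otimes\dots\otimes S^{a_n}\C^m$. Regard this as a tensor product
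of evaluation $Y(\glm)$-modules at the points $y_1,\dots,y_n$. In other words,
$T(u)$ acts by the matrix
\[
L(u)=L_1(u)\cdots L_n(u),\qquad
L_i(u)_{\alpha\beta}=\delta_{\alpha\beta}
+\frac{x_{i\alpha}\partial_{i\beta}}{u-y_i}.
\]
In this section $t_J(u)$ denotes a quantum minor of $L(u)$. The generating
operator of the chain is
\begin{equation}\label{DXXX}
D^{XXX}=\sum_{J\subset\{1,\dots,m\}}(-1)^{|J|}\,\xi_J\,t_J(u)\,\tau^{m-|J|},
\end{equation}
with coefficients restricted to $V[a,b]$. If all $\xi_\alpha\neq0$, it is the
image of $\xi_1\cdots\xi_m\,D_m(\xi_1^{-1},\dots,\xi_m^{-1})$, by \eqref{DC}.
Its coefficients generate the Bethe algebra
$\mathcal B^{XXX}\subset\End V[a,b]$.

\subsection{The trigonometric Gaudin model}
Read by columns, $V[a,b]$ is the subspace of weight $a$ in the $\gln$-module
$S^{b_1}\C^n\otimes\dots\otimes S^{b_m}\C^n$. Let $M_\lambda$ be the Verma
$\gln$-module with highest weight vector $v_\lambda$, and let $F_{ij}$ be the
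action of $e_{ij}$ on the second factor of $V\otimes M_\lambda$. Define matrices
of sizes $n\times m$, $m\times n$ and $n\times n$ by
\[
X_{i\alpha}=x_{i\alpha},\qquad P_{\alpha i}=\partial_{i\alpha},\qquad E=F+XP.
\]
The entries $E_{ij}$ give the diagonal action of $\gln$ on $V\otimes M_\lambda$.
Place the symmetric powers at the points $\xi_1,\dots,\xi_m$ and $M_\lambda$ at
$0$. Talalaev's operator \cite{Tal} for this Gaudin model is
\[
\mathfrak D=\cdet\bigl(\partial_u-u^{-1}F-X(u-\Xi)^{-1}P\bigr).
\]

Let $W$ be the space of all $w\in V\otimes M_\lambda$ with $E_{ij}w=0$ for
$i<j$ and $E_{ii}w=(\lambda_i+a_i)w$ for all $i$. Let $W[b]\subset W$ be its
part with column degrees $b$. The coefficients of $\mathfrak D$ preserve $W[b]$;
this is well known, and also follows from the proof below. Let
$\theta\colon V\otimes M_\lambda\to V$ take the coefficient of $v_\lambda$ in
the weight decomposition of $M_\lambda$. The map $\theta$ commutes with
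$x_{i\alpha}$ and $\partial_{i\alpha}$, and $\theta F_{ij}=0$ for $i>j$.

The definition of the model \cite{FRU,IKR} rests on the standard fact that
$\theta\colon W[b]\to V[a,b]$ is bijective for generic $\lambda$. For such
$\lambda$ one puts $\mathfrak D^{tG}=\theta\,\mathfrak D\,\theta^{-1}$. We will
see that the coefficients of $\mathfrak D^{tG}$ are polynomial in $\lambda$,
which defines them for all $\lambda$. They generate the Bethe algebra
$\mathcal B^{tG}\subset\End V[a,b]$.

\subsection{The duality}
The two generating operators are related as follows.

\begin{thm}[{\cite[Theorem 5.1]{FRU}}]\label{main2}
For all $\lambda\in\C^n$ and $\xi\in\C^m$, there are operators
$A_{ij}\in\End V[a,b]$ such that
\begin{align*}
q(u)\,D^{XXX}&=\sum_{i=0}^n\sum_{j=0}^mA_{ij}\,u^i\tau^j,\\
u^n\prod_{\alpha=1}^m(u-\xi_\alpha)\;\mathfrak D^{tG}
&=\sum_{i=0}^n\sum_{j=0}^mA_{ij}\,u^j(u\partial_u)^i.
\end{align*}
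The operators $A_{ij}$ generate each of the algebras $\mathcal B^{XXX}$ and
$\mathcal B^{tG}$.
\end{thm}

\begin{rem}\label{rem notation}
The isomorphism $\Psi$ of \cite{FRU} matches the two readings of each monomial,
so here it is the identity of $V[a,b]$. Our $\lambda$ and $y_i$ are
$\lambda^{(n)}$ and $z_i+n$ there. The operator \eqref{DXXX} is denoted there by
$D^{XXX}_m(a,\lambda^{(n)}-\boldsymbol n;b,\xi)$. As specified at the end of
\cite[Section 5]{FRU}, this stands for the result of substituting
$u\mapsto u-n$ in the operator with evaluation points $z_i$.
\end{rem}

The theorem will follow from two propositions.

\subsection{A factorization of the Gaudin operator}
Put $\vt=u\partial_u$. We work in the algebra of series
$\sum_{k\leq k_0}u^kh_k(\vt)$, where each $h_k$ is a Laurent series in
$\vt^{-1}$ with operator coefficients. The coefficients commute with $u$ and
$\vt$, and
\begin{equation}\label{shift}
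h(\vt)\,u^k=u^k\,h(\vt+k).
\end{equation}
Differential operators embed in this algebra by $\partial_u=u^{-1}\vt$. For an
operator of order $n$, every $h_k$ is a polynomial of degree at most $n$.
Introduce the $m\times m$ matrix
\[
R(v)=1+P(v-E)^{-1}X.
\]

\begin{prop}\label{prop1}
We have
\[
\prod_{\alpha=1}^m(u-\xi_\alpha)\;\mathfrak D
=u^m\,\cdet\bigl(u^{-1}(\vt-E)\bigr)\,\cdet\bigl(1-u^{-1}R(\vt)\,\Xi\bigr).
\]
\end{prop}
\begin{proof}
Let $Q=\partial_u-u^{-1}F$, and consider the matrices of sizes $n+m$ and $n+2m$
\[
\mathsf M(\xi)=\begin{pmatrix}Q&X\\P&u-\Xi\end{pmatrix},\qquad
\widetilde{\mathsf M}=\begin{pmatrix}Q&X&0\\P&u&\Xi\\0&1&1\end{pmatrix}.
\]
Up to order, the only nonzero commutators between entries of $\mathsf M(\xi)$
are among
\begin{gather*}
[Q_{ij},Q_{kl}]=u^{-2}\bigl(\delta_{ij}F_{kl}+\delta_{kj}F_{il}
-\delta_{kl}F_{ij}-\delta_{il}F_{kj}\bigr),\\
[Q_{ii},u-\xi_\alpha]=1=[\partial_{i\alpha},x_{i\alpha}].
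\end{gather*}
The first line is symmetric in $i,k$. The second is the Manin relation for the
rows and columns numbered $i$ and $n+\alpha$. So $\mathsf M(\xi)$ is a Manin
matrix. So is $\widetilde{\mathsf M}$, which is $\mathsf M(0)$ bordered by
constants. By \eqref{S2},
\begin{equation}\label{cdet M}
\cdet\mathsf M(\xi)=\prod_{\alpha=1}^m(u-\xi_\alpha)\;\mathfrak D,\qquad
\cdet\mathsf M(0)=u^m\cdet\bigl(u^{-1}(\vt-E)\bigr).
\end{equation}

The block $u$ of $\mathsf M(0)$ and its Schur complement
$Q-Xu^{-1}P=u^{-1}(\vt-E)$ are invertible. Hence $\mathsf M(0)$ is invertible,
and the lower right block of its inverse is
\[
u^{-1}+u^{-1}P\,\bigl(u^{-1}(\vt-E)\bigr)^{-1}Xu^{-1}=u^{-1}R(\vt).
\]
Now apply both formulas of Lemma \ref{schur} to $\widetilde{\mathsf M}$, with
diagonal blocks $\mathsf M(0)$ and $1$:
\[
\cdet\mathsf M(\xi)=\cdet\widetilde{\mathsf M}
=\cdet\mathsf M(0)\,\cdet\bigl(1-u^{-1}R(\vt)\,\Xi\bigr).
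\]
Substituting \eqref{cdet M} completes the proof.
\end{proof}

\subsection{Restriction to singular vectors}
A superscript $t$ denotes the transpose of an $m\times m$ matrix.

\begin{prop}\label{prop2}
The coefficients of the entries of $R(v)$ preserve $W$, and on $W$ we have
\[
\theta\,R(v)=\frac{q(v)}{q(v-1)}\,L(v)^t\,\theta .
\]
\end{prop}
\begin{proof}
Let $G=(v-E)^{-1}X=\sum_{r\geq0}v^{-r-1}E^rX$, so that $R(v)=1+PG$. Then
\begin{equation}\label{cov}
[E_{kl},G_{i\beta}]=\delta_{li}\,G_{k\beta}.
\end{equation}
Indeed, this relation holds with $X$ in place of $G$. If it holds for a matrix
$Y$, it holds for $EY$, because
$[E_{kl},E_{ij}]=\delta_{li}E_{kj}-\delta_{kj}E_{il}$. Since
$[E_{kl},\partial_{i\alpha}]=-\delta_{ki}\partial_{l\alpha}$, it follows that
the entries of $PG$ commute with all $E_{kl}$. This proves the first claim.

From now on all maps are restricted to $W$. Let $X_i$ and $G_i$ be the rows of
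$X$ and $G$, let $P_i$ be the columns of $P$, and put $g_i=\theta G_i$. Then
\[
\theta E_{ij}G_j=
\begin{cases}
g_i,& j>i,\\
(\lambda_i+a_i+1)\,g_i,& j=i,\\
X_iP_j\,g_j,& j<i.
\end{cases}
\]
The first two cases follow from \eqref{cov} and the definition of $W$, and the
third from $\theta F_{ij}=0$. So applying $\theta$ to the $i$-th row of
$(v-E)G=X$ gives
\[
(v-y_i-1)\,g_i=X_iH_{i-1},\qquad\text{where}\quad
H_i=\theta\cdot1+\sum_{j\leq i}P_j\,g_j .
\]
Here $H_i$ is an $m\times m$ matrix, $H_0=\theta\cdot 1$ and $H_n=\theta R(v)$.
Since $(P_iX_i)_{\alpha\beta}=\delta_{\alpha\beta}+x_{i\beta}\partial_{i\alpha}$,
we get
\[
H_i=\Bigl(1+\frac{P_iX_i}{v-y_i-1}\Bigr)H_{i-1}
=\frac{v-y_i}{v-y_i-1}\,L_i(v)^t\,H_{i-1}.
\]
Finally, $L_n(v)^t\cdots L_1(v)^t=L(v)^t$, because entries of different $L_i$
commute.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Apply $\cdet(u^{-1}(\vt-E))$ to a vector of $W$, reading each term from right to
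left. Since $E_{ij}W=0$ for $i<j$, a nonzero term must have $\sigma(n)=n$, then
$\sigma(n-1)=n-1$, and so on. By \eqref{shift}, this determinant therefore acts
on $W$ as
\[
u^{-1}(\vt-\lambda_1-a_1)\cdots u^{-1}(\vt-\lambda_n-a_n)=u^{-n}q(\vt).
\]
By Proposition \ref{prop2} and \eqref{shift}, on $W$ we have
\[
\theta\,u^{-1}R(\vt)=q(\vt)^{-1}\bigl(u^{-1}L(\vt)^t\bigr)q(\vt)\,\theta .
\]
Conjugating all entries by $q(\vt)$ conjugates a column determinant. So
Proposition \ref{prop1} gives, on $W$,
\[
u^n\prod_{\alpha=1}^m(u-\xi_\alpha)\;\theta\,\mathfrak D
=u^m\cdet\bigl(1-u^{-1}L(\vt)^t\,\Xi\bigr)\,q(\vt)\,\theta .
\]
By \eqref{shift} and \eqref{minor2}, the principal submatrix of
$u^{-1}L(\vt)^t$ on a set $J$ has column determinant $u^{-|J|}t_J(\vt)$.
Expanding into principal minors, we obtain the following identity on $W$, valid
for all $\lambda$ and $\xi$:
\begin{equation}\label{final}
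u^n\prod_{\alpha=1}^m(u-\xi_\alpha)\;\theta\,\mathfrak D
=\sum_{j=0}^mu^jA_j(\vt)\,\theta,\qquad
A_j(v)=(-1)^{m-j}q(v)\!\!\sum_{|J|=m-j}\!\!\xi_J\,t_J(v).
\end{equation}
On the other hand, \eqref{DXXX} says that
$q(u)D^{XXX}=\sum_{j=0}^mA_j(u)\tau^j$.

Restrict the coefficients of the series $A_j(v)$ to $V[a,b]$. They are
polynomial in $\lambda$ and $\xi$. For generic $\lambda$, \eqref{final} becomes
\[
u^n\prod_{\alpha=1}^m(u-\xi_\alpha)\;\mathfrak D^{tG}=\sum_{j=0}^mu^jA_j(\vt).
\]
Thus the coefficients of $\mathfrak D^{tG}$ are polynomial in $\lambda$, and
this equality extends to all $\lambda$. Its left side is a differential operator
of order $n$, so each $A_j(v)$ is a polynomial $\sum_{i=0}^nA_{ij}v^i$. This
gives both formulas of the theorem.

The linear span of the coefficients of an operator does not change when we
multiply the operator by a nonzero scalar polynomial in $u$, or rewrite it in
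powers of $u\partial_u$. Hence the $A_{ij}$ generate both $\mathcal B^{XXX}$ and
$\mathcal B^{tG}$. \qed

\end{document}
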